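# A short proof of the classification of cosmological Landsberg–Finsler spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl-Szász, Popovici-Popescu, Voicu, Pfeifer and Heefer classified the homogeneous and isotropic Landsberg structures in dimension four. They showed that exactly one non-Berwald family has a physical causal structure. Their proof uses a computer-derived integrability condition with six branches. We give a short proof by hand. It treats the geodesic spray as an unknown and never computes it for a general Lagrangian. The Landsberg condition forces the two components of the spray to be polynomials of degree at most two and one. The Lagrangian is then found by a rescaling and one elementary integral. The proof works in every dimension at least three and in every signature.

## 1. The theorem

Let $M=J\times\Sigma$, where $J$ is an open interval with coordinate $t$ and $\Sigma$ is a Riemannian manifold of dimension $m\ge2$. Write a tangent vector as $y=(u,v)$, with $u=\dot t$ and $v\in T\Sigma$, and put
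$$w=|v|,\qquad z=u/w .$$

A *Lagrangian* is a smooth function $L(t,u,w)$, positively 2-homogeneous in $(u,w)$, whose fundamental tensor $g=\frac12\partial_y^2L$ is nondegenerate. Its domain is $\{w>0,\ (t,z)\in\Omega\}$, where $\Omega\subset J\times\mathbb R$ is open. We assume nothing about the sign of $L$ or the signature of $g$.

When $\Sigma$ is a three-dimensional space form, these are exactly the homogeneous and isotropic Lagrangians of [1], because the isometries of $\Sigma$ act transitively on vectors of a given length. The axis $w=0$ is omitted because, as noted in [1], the non-Berwald solutions are not smooth there.

Subscripts $i,j,k,l,p$ on $L$ and $G$ denote $y$-derivatives, and $\partial_i=\partial/\partial x^i$. The *spray* $G$ is defined by
$$2L_{il}G^l=y^j\partial_jL_i-\partial_iL. \tag{1}$$
The Lagrangian is *Berwald* if the Berwald tensor $G^l_{ijk}$ vanishes. It is *Landsberg* if $\nabla C=0$, where $C_{ijk}=\frac14L_{ijk}$ is the Cartan tensor and $\nabla$ is the dynamical covariant derivative.

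We call the following functions *models*. All parameters are constants, and $c\neq0$.

$$\Lambda_0=c\,(\alpha u^2+w^2),\qquad \alpha\ne0;$$

$$\Lambda_1=c\,(\alpha u^2+\beta uw+w^2)\exp\Big(\frac{2\beta}{\delta}\arctan\frac{2\alpha u+\beta w}{\delta w}\Big),\qquad \beta\ne0,\quad \delta=\sqrt{4\alpha-\beta^2}>0;$$

$$\Lambda_2=c\,|w-r_1u|^{\frac{2r_1}{r_1-r_2}}\,|w-r_2u|^{\frac{2r_2}{r_2-r_1}},\qquad r_1r_2\ne0,\quad r_1\ne\pm r_2;$$

$$\Lambda_3=c\,(2w+\beta u)^2\exp\frac{2\beta u}{2w+\beta u},\qquad\beta\ne0 .$$

The last two are taken away from the zeros of their linear factors.

**Theorem 1 (classification).** *A Lagrangian $L$ is Landsberg if and only if, near every point of $\Omega$ and in a suitable time coordinate,*
$$L=\Lambda\big(u,\,a(t)\,w\big),\qquad a>0,$$
*where one of the following holds:*

1. *$a\equiv1$ and $\Lambda$ is any time-independent Lagrangian (the stationary case);*
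2. *$\Lambda=\Lambda_0$ and $a$ is arbitrary (the pseudo-Riemannian case);*
3. *$\Lambda$ is $\Lambda_1$, $\Lambda_2$ or $\Lambda_3$, and $a$ is arbitrary.*

*In cases 1 and 2, $L$ is Berwald. In case 3, the Berwald tensor is nonzero exactly where $\dot a\ne0$.*

In conformal time $d\eta=dt/a$, case 3 reads $L=a^2\Lambda_j(\dot\eta,w)$. These are the three families $L_1,L_2,L_3$ of non-Berwald Landsberg structures, or *unicorns*, in [1]. That paper uses the variable $s=1/z$. To compare $\Lambda_1$ with $L_1$, note that $\arctan\frac{2\alpha z+\beta}{\delta}+\arctan\frac{2s+\beta}{\delta}$ is locally constant.

Call a vector *timelike* if $L>0$ and $g$ has signature $(+,-,\dots,-)$ there. For a constant $f<0$ and a smooth function $a(t)>0$, put
$$L_f=|fu-a(t)w|^{\frac{2f}{f-1}}\;|a(t)w-u|^{-\frac{2}{f-1}} .$$
For $f=-1$ this is the FLRW Lagrangian on its timelike cones.

**Theorem 2 (the unique unicorn spacetime).**

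*(a) If a Landsberg Lagrangian has nonzero Berwald tensor at a timelike vector, then near that vector, in a suitable time coordinate, it equals $L_f$ with $f<0$ and $f\neq-1$.*

*(b) Each $L_f$ is Landsberg. It is non-Berwald if and only if $f\ne-1$ and $a$ is nonconstant. Off the axis, its timelike vectors are exactly those in the convex future and past cones $u>aw$ and $u<aw/f$. It tends to zero on the boundaries of these cones. Its spray extends smoothly across the light cones and is $C^1$ across the axis.*

*(c) Suppose that $\Omega=\{t\in J,\ z>z_0(t)\}$ with $z_0$ continuous, that all these vectors are timelike, and that $L(t,z,1)\to0$ as $z\downarrow z_0(t)$. If $L$ is Landsberg and not Berwald, then $L=L_f$ on the whole domain, for a single time coordinate and a single $f$.*

## 2. Earlier work and what is new

For three-dimensional space forms, Theorem 1 and Theorem 2(a),(b) are the main results of [1]. The Berwald case is due to Hohmann, Pfeifer and Voicu [2]. The unicorns themselves go back to Asanov [3] and Shen [4]; see also Elgendi [5].

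The proof in [1] computes the inverse metric, spray, nonlinear connection and Landsberg tensor of a general $L$. It factors an integrability condition with Mathematica and examines six branches, using [2] for several of them. It then substitutes each of three candidate families back into the Landsberg equations to determine its time dependence.

The shortest earlier argument I know for a problem of this kind is that of Zhou and Li [6]. They treat almost regular general $(\alpha,\beta)$-metrics with a closed conformal one-form, which includes the positive definite analogue of our problem. They start from explicit spray formulas and compute the full Berwald and Landsberg tensors. After an elimination, they solve two further differential equations and substitute back into the spray formulas. Their answer contains functions that remain subject to an integral compatibility condition. This work was extended in [7], and Elgendi [8] recently evaluated the resulting integrals, taking the classification from [7].

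Landsberg equations for positive definite warped products appear in [9, 10, 11]. I know [7] and [10] only through the accounts in [8] and [11]. For regular positive definite metrics with rotationally symmetric norms in dimension at least three, Landsberg implies Berwald [12, 13].

Three ingredients below have precedents. The elimination in Step 3, which differentiates one Landsberg equation and uses the other, is the one in [6, §5]. The function $Q$ is the analogue of the one used in [4, 6]. The variable $z$ and the splitting of the spray are standard for warped products; see [11].

What is new is a proof of the whole theorem that avoids the computations just described:

* Symmetry replaces the formulas for the inverse metric and the spray. Two directional derivatives replace the Berwald and Landsberg tensors.
* The elimination ends directly with $A'''=B''=0$ for the two spray components, so the Landsberg condition leaves no further differential equation to solve.
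* The horizontal constancy of $L$ determines the time dependence by a rescaling, for all families at once. No compatibility condition remains. The same identity proves the converse.

None of the cited results is used in the proof. It also gives slightly more than [1]. It allows any Riemannian $\Sigma$ of dimension at least two, includes directions with $u=0$ or $L=0$, and needs no assumption that a single branch holds identically. It also yields the global statement in Theorem 2(c).

## 3. Preliminaries

The first lemma is standard. We include its proof for completeness.

**Lemma 1.** *At each base point, the spray is the only 2-homogeneous solution $G$ of*
$$\partial_iL=L_l\,G^l_i. \tag{2}$$
*Moreover, $4\nabla C_{ijk}=-L_l\,G^l_{ijk}$.*

*Proof.* Let $G$ be 2-homogeneous. Contracting either (1) or (2) with $y^i$ gives $y^j\partial_jL=2L_lG^l$. The $y^i$-derivative of this identity is
$$\partial_iL+y^j\partial_jL_i=2L_{il}G^l+2L_lG^l_i,$$
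and it turns each of (1) and (2) into the other.

Next differentiate $\partial_pL=L_lG^l_p$ in $y^i,y^j,y^k$ and contract with $y^p$. Euler's theorem gives
$$y^p\partial_pL_{ijk}-2G^lL_{lijk}-G^l_iL_{ljk}-G^l_jL_{ilk}-G^l_kL_{ijl}=-L_lG^l_{ijk}.$$
The left side is $4\nabla C_{ijk}$ by definition. ∎

From now on a prime denotes $\partial_z$, and $e$ denotes a spatial unit vector orthogonal to $v$. Such a vector exists because $m\ge2$. Since $|v+\varepsilon e|=w+\varepsilon^2/(2w)+O(\varepsilon^4)$, every function $\varphi(u,w)$ satisfies
$$\partial_e\varphi=0,\qquad \partial_e^2\varphi=\varphi_w/w. \tag{3}$$

Put
$$\mu=\frac{L_w}{2w},\qquad Q=\frac{L_u}{L_w}.$$
By (3) and reflection symmetry, $g$ is the orthogonal sum of $\mu\langle\cdot,\cdot\rangle$ on $v^\perp$ and the $2\times2$ Hessian $g_2$ of $L/2$ in $(u,w)$. Hence $\mu\neq0$, and $\mu$ and $Q$ are smooth functions of $(t,z)$. Euler's theorem gives
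$$2L=uL_u+wL_w,\qquad L_{uu}L_w-L_uL_{uw}=w\,(L_{uu}L_{ww}-L_{uw}^2),$$
that is,
$$L=\mu w^2(1+zQ),\qquad \det g_2=\mu^2Q'. \tag{4}$$

**Lemma 2.** *A time-independent Lagrangian, defined over an interval of $z$, has affine $Q=\alpha z+\beta$ if and only if it is a model. It is $\Lambda_0$ exactly when $\beta=0$. For $\Lambda_2$ we have $\alpha=r_1r_2$ and $\beta=-r_1-r_2$, and for $\Lambda_3$ we have $\alpha=\beta^2/4$.*

*Proof.* Suppose $Q=\alpha z+\beta$, and put $q=\alpha z^2+\beta z+1$. By (4), $\alpha\ne0$ and $L=\mu w^2q$. The identity $L_u=2\mu wQ$ becomes
$$q\mu'=\beta\mu .$$
If $\beta=0$, then $\mu$ is constant and $L=\Lambda_0$. If $\beta\neq0$, then $q$ has no zeros in the interval, and $\log|\mu|$ is a primitive of $\beta/q$. According as $\beta^2-4\alpha$ is negative, positive or zero, such a primitive is
$$\frac{2\beta}{\delta}\arctan\frac{2\alpha z+\beta}{\delta},\qquad \frac{r_1+r_2}{r_1-r_2}\log\Big|\frac{1-r_1z}{1-r_2z}\Big|,\qquad \frac{2\beta z}{2+\beta z}.$$
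In the second case we have written $q=(1-r_1z)(1-r_2z)$. These give $\Lambda_1,\Lambda_2,\Lambda_3$.

Conversely, each model has the form $L=\mu w^2q$ with $\mu\ne0$ and $q\mu'=\beta\mu$. Hence $L_u=2\mu w(\alpha z+\beta)$, and Euler's theorem gives $L_w=2\mu w$. So $Q=\alpha z+\beta$, and $g$ is nondegenerate by (4). ∎

## 4. Proof of Theorem 1

**Step 1: the shape of the spray.** Work at the centre of normal coordinates on $\Sigma$. There the spatial derivatives in (1) vanish, so (1) involves only the function $L(t,u,|v|)$. Its unique solution $G$ is therefore $O(m)$-equivariant. The reflections fixing $v$ show that the spatial part of $G$ is parallel to $v$. By homogeneity,
$$G=\big(w^2A,\ wB\,v\big)$$
for smooth functions $A(t,z)$ and $B(t,z)$.

For any $G$ of this shape, (2) holds trivially in the directions $e$, since $\partial_eG=(0,wBe)$. In the time direction and the direction of $v$, it reads
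$$L_t=w\,(A'L_u+B'L_w),\qquad Q\,(2A-zA')+2B-zB'=0. \tag{5}$$
By Lemma 1, these two equations characterise the spray.

**Step 2: the Landsberg equations.** By Lemma 1, $L$ is Landsberg exactly when the symmetric form $P_{ijk}=L_lG^l_{ijk}$ vanishes. By homogeneity, $P$ vanishes whenever one argument is $y$. It is therefore determined by its cubic form on $\mathbb R\partial_u\oplus v^\perp$. By reflection symmetry, this cubic form is even in the $v^\perp$ variable. So $P=0$ if and only if $P(\partial_u,\partial_u,\partial_u)=0$ and $P(\partial_u,e,e)=0$ for all $e$.

Put $K=zA''-A'$. By (3),
$$\partial_e^2G=\Big(2A-zA',\ (B-zB')\frac vw\Big).$$
Since $\partial_u=w^{-1}\partial_z$, we obtain
$$\partial_u^3G=\frac1w\Big(A''',\ B'''\frac vw\Big),\qquad \partial_u\partial_e^2G=-\frac1w\Big(K,\ zB''\frac vw\Big). \tag{6}$$
Contract these with $(L_l)=L_w\,(Q,\ v/w)$. We find that $L$ is Landsberg if and only if
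$$QA'''+B'''=0,\qquad QK+zB''=0. \tag{7}$$

**Step 3: $A$ and $B$ are polynomials.** Assume (7). Differentiate the second equation, and use the first together with $K'=zA'''$. This gives $B''=-Q'K$. Substituting back,
$$(Q-zQ')\,K=0 .$$

Suppose $K\ne0$ on some open rectangle in $\Omega$. There $Q=zQ'$, so $zQ''=0$ and hence $Q=\alpha(t)z$. By Lemma 2, $L$ is quadratic in $y$ on this rectangle. By (1), so is $G$. Then (6) gives $K=0$, a contradiction.

Hence $K\equiv0$, and so $B''\equiv0$. Also $zA'''=K'=0$, so $A'''\equiv0$ by continuity, and $K=0$ excludes a linear term in $A$. Thus, on any rectangle in $\Omega$,
$$A=\tfrac12(\nu z^2+\kappa),\qquad B=Hz+\tfrac12\rho,$$
where $\nu,\kappa,H,\rho$ are smooth functions of $t$. Equations (5) become
$$L_t=\nu\,uL_u+H\,wL_w,\qquad \kappa Q+Hz+\rho=0. \tag{8}$$

**Step 4: reading off $L$.** Choose positive functions $N(t)$ and $a(t)$ with $\dot N=\nu N$ and $\dot a=Ha$. The first equation in (8) says that
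$$\tilde L(t,U,W)=L(t,\,U/N,\,W/a)$$
has zero $t$-derivative. So, on a rectangle in the variables $(t,U/W)$ around the given point, $\tilde L=\Lambda(U,W)$. In the time coordinate $\int N\,dt$, this is $L=\Lambda(u,aw)$.

If $H\equiv0$ on this rectangle, we may take $a\equiv1$. This is case 1.

Otherwise $H(t_1)\neq0$ for some $t_1$. The second equation in (8) then forces $\kappa(t_1)\neq0$ and shows that $Q(t_1,\cdot)$ is affine. Now $\Lambda$ is obtained from $L(t_1,\cdot,\cdot)$ by rescaling its two arguments, and this keeps $Q$ affine. By Lemma 2, $\Lambda$ is a model. This is case 2 or 3.

**Step 5: the converse and the Berwald property.** In case 1, $A=B=0$ solves (5). So $L$ is Berwald, and hence Landsberg.

Let $L=\Lambda(u,aw)$ with $\Lambda$ a model. Then
$$L_t=\frac{\dot a}{a}\,wL_w,\qquad Q=\frac{\alpha z}{a^2}+\frac\beta a .$$
So (5) is solved by $A=-\dfrac{a\dot a}{2\alpha}$ and $B=\dfrac{\dot a}{a}z+\dfrac{\beta\dot a}{2\alpha}$. The spray is therefore
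$$G=\Big(-\frac{a\dot a}{2\alpha}\,w^2,\ \ \frac{\dot a}{a}\,uv+\frac{\beta\dot a}{2\alpha}\,wv\Big). \tag{9}$$
Since $A'=B''=0$, equations (7) hold and $L$ is Landsberg.

Every term of (9) is quadratic in $y$ except the multiple of $wv$, and $\partial_e^3(wv)=3e/w\ne0$. So the Berwald tensor vanishes exactly where $\beta\dot a=0$. ∎

## 5. Proof of Theorem 2

If $L=g(y,y)>0$, then $g_2$ has a positive direction. In that case $g$ has signature $(+,-,\dots,-)$ exactly when $\mu<0$ and $\det g_2<0$. By (4), a vector is therefore timelike if and only if
$$L>0,\qquad Q'<0,\qquad 1+zQ<0. \tag{10}$$

**(a)** We are in case 3 of Theorem 1, and (10) gives $\alpha<0$. This excludes $\Lambda_1$ and $\Lambda_3$, for which $4\alpha\ge\beta^2$. So $\Lambda=\Lambda_2$, with $c>0$ and $r_1r_2<0$.

Label the constants so that $r_1<0<r_2$, and put $f=r_1/r_2$. Then $f<0$ and $f\neq-1$. The two exponents in $\Lambda_2$ add up to 2. Hence, with the new time $\sqrt c\,r_2t$ and the new scale factor $\sqrt c\,a$, the Lagrangian becomes $L_f$.

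**(b)** We have $L_f=\Lambda(u,aw)$, where $\Lambda$ is the model with $q=(1-fz)(1-z)$. Thus $\alpha=f<0$ and $\beta=-1-f$. The Landsberg and Berwald assertions follow from Step 5.

By (10), a vector is timelike exactly when $(aw-fu)(aw-u)<0$. This means $u>aw$ or $u<aw/f$. With the axis restored, these sets are round convex cones. Both exponents in $L_f$ are positive, so $L_f$ tends to zero on their boundaries. Finally, (9) is smooth for $w>0$ and $C^1$ everywhere.

**(c)** Each time slice of $\Omega$ is an interval, so $\nu,H,N,a$ are defined on all of $J$. The function $\tilde L$ of Step 4 is positive and has zero $t$-derivative on $\{U/W>\zeta(t)\}$, where $\zeta=Nz_0/a$.

Let $\zeta^*$ be the maximum of $\zeta$ on a compact interval $J_0\subset J$. For $U>\zeta^*$, the value $\tilde L(t,U,1)$ does not depend on $t\in J_0$. It tends to zero as $U\downarrow\zeta^*$ at a time where the maximum is attained, and hence at every $t\in J_0$. Since $\tilde L$ is positive and continuous on its domain, $\zeta\equiv\zeta^*$ on $J_0$.

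So $\zeta$ is constant, and the whole domain of $\tilde L$ is a rectangle. Step 4 and the argument for (a) now apply to all of it. ∎

## References

1. A. Friedl-Szász, E. Popovici-Popescu, N. Voicu, C. Pfeifer, S. Heefer, *Cosmological Landsberg Finsler spacetimes*, arXiv:2410.18197.
2. M. Hohmann, C. Pfeifer, N. Voicu, *Cosmological Finsler spacetimes*, Universe 6 (2020), 65.
3. G. S. Asanov, *Finsleroid-Finsler spaces of positive-definite and relativistic types*, Rep. Math. Phys. 58 (2006), 275.
4. Z. Shen, *On a class of Landsberg metrics in Finsler geometry*, Canad. J. Math. 61 (2009), 1357–1374.
5. S. G. Elgendi, *Solutions for the Landsberg unicorn problem in Finsler geometry*, J. Geom. Phys. 159 (2021), 103918.
6. S. Zhou, B. Li, *On Landsberg general $(\alpha,\beta)$-metrics with a conformal 1-form*, arXiv:1706.00533.
7. S. Zhou, J. Wang, B. Li, *On a class of almost regular Landsberg metrics*, Sci. China Math. 62 (2019).
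8. S. G. Elgendi, *On Landsberg unicorns of general $(\alpha,\beta)$-type*, arXiv:2610.37241.
9. Z. Yang, X. Zhang, *Finsler warped product metrics with relatively isotropic Landsberg curvature*, Canad. Math. Bull., published online 2020.
10. D. Zheng, *Landsberg Finsler warped product metrics with zero flag curvature*, Differential Geom. Appl. (2024).
11. N. Solórzano, D. D. Lujerio Garcia, V. León, A. Rodríguez Carranza, *On a generalized Finsler warped product metrics with vanishing Landsberg curvature*, arXiv:2603.29017.
12. H. Feng, Y. Han, M. Li, *An equivalence theorem of a class of Minkowski norms and its applications*, arXiv:1812.11938.
13. M. Xu, V. S. Matveev, *Proof of Laugwitz Conjecture and Landsberg Unicorn Conjecture for Minkowski norms with $SO(k)\times SO(n-k)$-symmetry*, arXiv:2007.15888.
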